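\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Koras-Russell threefolds of the second kind]{Koras-Russell threefolds of the second kind with a stably trivial Makar-Limanov invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Dubouloz's theorem on the cylinder over the Koras-Russell cubic to infinitely many Koras-Russell threefolds of the second kind
$$X=\{x+y(x^d+z^a)^l+t^b=0\}\subset\A^4,\qquad d\geq2,$$
whose own Makar-Limanov invariant is $\C[x,z]$. For every $l\geq1$, we prove that $\ML(X\times\A^2)=\C$ if $\{d,a,b\}=\{2,3,5\}$, and that $\ML(X\times\A^7)=\C$ if $d=b=2$ and $a\geq3$ is odd.
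\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Makar-Limanov invariant} $\ML(V)$ of a complex affine variety $V$ is the algebra of regular functions fixed by every algebraic $\Ga$-action on $V$, or equivalently killed by every locally nilpotent derivation of $\C[V]$. It was devised in \cite{ML} to tell the cubic $x+x^2y+z^2+t^3=0$ apart from $\A^3$. Kaliman and Makar-Limanov \cite{KML} then computed it for all the smooth contractible threefolds that Koras and Russell \cite{KR} had met in their study of $\Gm$-actions on $\A^3$. Apart from $\A^3$, those which carry a nontrivial $\Ga$-action can be written as
\[
X=\{x+y(x^d+z^a)^l+t^b=0\}\subset\A^4,\qquad a,b\geq2,\quad dl\geq2,\quad \gcd(a,db)=1,
\]
where $d$ and $l$ are positive integers. If $d=1$, then $X$ is said to be \emph{of the first kind}. Its invariant is $\C[x+z^a]$, and the cubic is the case $(a,b,l)=(2,3,2)$, up to a change of coordinates. If $d\geq2$, then $X$ is \emph{of the second kind}. Here $\ML(X)=\C[x,z]$, so that all nontrivial $\Ga$-actions on $X$ have the same general orbits (see also \cite{Pe}).

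In view of the Zariski Cancellation Problem, one wants to know whether this obstruction survives multiplication by an affine space. Dubouloz \cite{Du09} discovered that for the cubic it does not: the invariant of the cylinder is $\C$. He later obtained the same conclusion for every threefold of the first kind \cite[Corollary 4]{Du13}. For the cubic, an explicit derivation was given in \cite{DMP}, and Poloni \cite{Po} recently proved that the $\Ga$-actions on the cylinder generate a transitive group.

Dubouloz's arguments treat a threefold of the first kind as a one-parameter family of Danielewski surfaces, each fibered over a line with a single degenerate fiber. For the second kind, the general surface $\{z=\mathrm{const}\}$ has $d\geq 2$ degenerate fibers, lying over the points of the cuspidal curve $x^d+z^a=0$, and these arguments no longer apply. Stable motivic invariants do not separate these threefolds from $\A^3$ \cite{HKO}, and we have found no computation of $\ML(X\times\A^n)$, $n\geq1$, for any of them in the literature. We prove the following extension of Dubouloz's results, which form its case $d=1$.

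\begin{thm*}
Assume that $\frac1d+\frac1a+\frac1b>1$ and that $(d,a,b)$ is none of the three triples $(3,2,3)$, $(2,3,4)$, $(4,3,2)$. Then $\ML(X\times\A^n)=\C$, where
\[
n=\begin{cases}1&\text{if } d=1,\\ 2&\text{if }\{d,a,b\}=\{2,3,5\},\\ 7&\text{if } d=b=2.\end{cases}
\]
Moreover, the group generated by the $\Ga$-actions on $X\times\A^n$ has a dense open orbit, on which it acts infinitely transitively.
\end{thm*}

\noindent Since $\gcd(a,db)=1$, the three displayed cases exhaust the hypothesis. No further condition is imposed on $l$, nor on the odd integer $a$ in the last case. For all these threefolds, the Makar-Limanov invariant is therefore no obstruction to a stable isomorphism with affine space.

The Theorem does not cover the whole second kind. Our method says nothing about the three excluded triples or about those with $\frac1d+\frac1a+\frac1b\leq1$, and we do not claim that the values $2$ and $7$ are optimal. Nor do we decide whether any of the varieties $X\times\A^n$ above is an affine space.

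\section{Danielewski tricks over Platonic surfaces and conic bundles}

As in \cite{Du09}, the basic tool is Danielewski's fiber product trick \cite{Dan}. The new point is to apply it on the level sets of auxiliary functions that depend on the added variables. When $\{d,a,b\}=\{2,3,5\}$, these level sets lead to the icosahedral quotient of $\SL_2$. When $d=b=2$, they lead through two conic bundles to a twisted Danielewski surface.

\subsection{Torsors and cylinders}

\begin{para}\label{setup}
Put $f=x^d+z^a$ and $A=\C[X]$, and let $L\subset X$ be the line $\{x=z=t=0\}$. As a set, $L$ is the fiber of $(x,z):X\to\A^2$ over the origin. The ring $A/fA\simeq\C[y,z,t]/((-t^b)^d+z^a)$ is a domain and $A[f^{-1}]=\C[x,z,f^{-1}][t]$, so $A$ is factorial by Nagata's criterion. The locally nilpotent derivation
\[
\delta=f^l\partial_t-bt^{b-1}\partial_y
\]
of $A$ has kernel $\C[x,z]$. Using also the translations of $\A^n$, we get $\ML(X\times\A^n)\subset\C[x,z]$.

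On a factorial affine variety, a $\Ga$-invariant rational function written in lowest terms has invariant numerator and denominator. Hence if $\ML(X\times\A^n)=\C$, the group generated by the $\Ga$-actions has no nonconstant rational invariant. Such a group has a dense open orbit and is infinitely transitive on it \cite[Proposition 5.1 and Theorem 2.2]{AFKKZ}. So only the first assertion of the Theorem requires a proof.
\end{para}

\begin{para}\label{torsor}
We recognize torsors as follows. Let $\rho:V'\to V$ be a morphism of smooth complex varieties, invariant under an action of $\Ga^m$ on $V'$. Suppose that every closed fiber of $\rho$ is reduced and consists of exactly one orbit, with trivial stabilizer. Then $\rho$ is a $\Ga^m$-torsor. Indeed, $\rho$ is equidimensional, hence flat, hence smooth and surjective. The map $\Ga^m\times V'\to V'\times_VV'$ is then a bijective morphism of smooth varieties, and so an isomorphism. Recall also that every $\Ga$-torsor over an affine scheme is trivial.
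\end{para}

\begin{para}\label{cyl}
Let $V$ be a variety over a field $k$ of characteristic zero. A \emph{cylinder} in $V$ is a nonempty open subset together with an isomorphism onto $B\times\A^1$, where $B$ is affine. We say that it \emph{moves} a rational function $\varphi$ on $V$ if $\varphi\notin k(B)$. Shrinking $B$ does not affect this notion, and we do so freely.

A cylinder in $X\times\A^n$ yields a locally nilpotent derivation which kills none of the regular functions that it moves. Indeed, by factoriality, the complement of the cylinder is the zero set of a regular function $h$. Being invertible on $B\times\A^1$, this function comes from $B$. So the derivation along $\A^1$, multiplied by a large power of $h$, is a locally nilpotent derivation of $\C[X\times\A^n]$.

The same conclusion holds for a cylinder in the generic fiber of a dominant morphism from an open subset of $X\times\A^n$ to an affine space, because such a cylinder spreads out to a cylinder in $X\times\A^n$.
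\end{para}

\begin{para}\label{lift}
Let $V$ be a smooth $k$-variety and let $\rho:V'\to V$ be one of the following:
\begin{enumerate}
\item an open immersion whose complement has codimension at least two;
\item a $\Ga^m$-torsor;
\item a torsor under a $k$-torus $T$.
\end{enumerate}
Then \emph{every cylinder $B\times\A^1$ in $V$ lifts to $V'$}. This means that, after shrinking $B$, its inverse image is a cylinder $B'\times\A^1$ on which $\rho$ is the product of a morphism $B'\to B$ and the identity of $\A^1$. In case (3) we can arrange that $T$ acts on the first factor only.

In case (1), the complement has dimension smaller than $\dim B$, so it does not dominate $B$. In case (2), the torsor is trivial over the affine variety $B\times\A^1$. In case (3), put $F=k(B)$. The line $\A^1_{\overline F}$ has trivial Picard group and constant units, so the Hochschild-Serre sequence gives $H^1(F,T)\simeq H^1(\A^1_F,T)$. The torsor over $\A^1_F$ therefore comes from $F$, and we spread this out over an open subset of $B$.
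\end{para}

\subsection{Pairwise coprime exponents}

Here we assume that $d$, $a$ and $b$ are pairwise coprime. This includes the first two cases of the Theorem.

\begin{para}\label{eta}
Let $w$ be the coordinate on the second factor of $X\times\A^1$, and consider the regular functions
\[
p=t^d+fw,\qquad \eta=\frac{(t^d+fw)^b-(t^b+yf^l)^d}{f}.
\]
Since $t^b+yf^l=-x$, they satisfy
\begin{equation}\label{brieskorn}
p^b=\varepsilon x^d+\eta f=(\eta+\varepsilon)x^d+\eta z^a,\qquad \varepsilon=(-1)^d.
\end{equation}
We also have
\begin{equation}\label{etamod}
\eta\equiv b\,t^{d(b-1)}w-d\,t^{b(d-1)}yf^{l-1}\pmod f.
\end{equation}
As $dl\geq2$, this shows that $\eta$ vanishes on $L\times\A^1$.

Let $X'$ be the complement of $\{x=z=0\}$ in the hypersurface defined by \eqref{brieskorn} in the affine space with coordinates $x,z,p,\eta$. It is smooth, because $f$ and $p$ have no common zero on it. We claim that
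\[
\rho=(x,z,p,\eta):(X\setminus L)\times\A^1\longrightarrow X'
\]
is a $\Ga$-torsor for the action defined by the locally nilpotent derivation $\delta-d\,t^{d-1}f^{l-1}\partial_w$, which kills $x,z,p,\eta$.

Over a point where $f\neq0$, the fiber of $\rho$ is a line with coordinate $t$, on which $\Ga$ acts by nontrivial translations. Over a point where $f=0$, we have $x\neq0$ and $p^b=(-x)^d$. Since $\gcd(b,d)=1$, the equations $t^b=-x$ and $t^d=p$ define a single reduced point $t\neq0$. Then \eqref{etamod} determines $w$. So the fiber is a reduced line with coordinate $y$, and $\delta(y)=-bt^{b-1}$ is a nonzero constant on it. The claim follows from \ref{torsor}.
\end{para}

\begin{para}\label{isotrivial}
Let $U=\A^1\setminus\{0,-\varepsilon\}$ and $V=\eta^{-1}(U)\subset X\times\A^1$. This is an affine open subset which does not meet $L\times\A^1$. Choose integers $i,j$ with
\[
i\equiv1 \pmod d,\quad i\equiv0\pmod{ab},\qquad j\equiv1\pmod a,\quad j\equiv0\pmod{db}.
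\]
After division of \eqref{brieskorn} by $(\eta+\varepsilon)^i\eta^j$, the coefficients of $p^b$, $x^d$ and $z^a$ are respectively a $b$-th, a $d$-th and an $a$-th power of units on $U$. Rescaling $p,x,z$ by these units, we see from \ref{eta} that $V$ is a $\Ga$-torsor over $U\times S$, where
\[
S=\{p^b=x^d+z^a\}\setminus\{0\}\subset\A^3 .
\]
\end{para}

\begin{para}
Suppose that $d=1$. Then $S\simeq\A^2\setminus\{0\}$, with coordinates $p,z$. By \ref{lift}, the two cylinders $\{p\neq0\}$ and $\{z\neq0\}$ of $U\times S$ lift to $V$. A function on $U\times S$ moved by neither of them depends on $\eta$ only. Since $x,z,\eta$ are algebraically independent, \ref{setup} and \ref{cyl} give $\ML(X\times\A^1)=\C$. This recovers Dubouloz's theorem. For the cubic, our $\eta$ is a variant of the function at which Poloni localizes in \cite{Po}.
\end{para}

\begin{para}\label{ico}
Suppose now that $\{d,a,b\}=\{2,3,5\}$. By Klein's theorem \cite{Kl}, $S$ is the quotient of $\A^2\setminus\{0\}$ by the free action of the binary icosahedral group $\Gamma\subset\SL_2$. The first column map $\SL_2\to\A^2\setminus\{0\}$ is a $\Ga$-torsor, equivariant for left multiplication by $\Gamma$. It descends to a $\Ga$-torsor
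\[
P=\Gamma\backslash\SL_2\longrightarrow S
\]
whose total space is affine. The fiber product $V\times_SP$ is a $\Ga$-torsor over each of the affine varieties $V$ and $U\times P$. Both torsors are trivial, whence an isomorphism
\[
V\times\A^1\simeq U\times P\times\A^1
\]
of schemes over $U$.

The upper and lower unipotent subgroups of $\SL_2$ act on $P$ by right multiplication. Together with the translations of $\A^1$, they give three locally nilpotent derivations of $\C[V\times\A^1]$ which kill $\eta$, and whose flows generate a group acting transitively on each fiber of $\eta$. After multiplication by a large power of $\eta(\eta+\varepsilon)$, these derivations extend to $X\times\A^2$, and their orbits over $U$ are unchanged. So for $c\in U$, the hypersurface $\{\eta=c\}$ of $X\times\A^2$ lies in one orbit of the group generated by the $\Ga$-actions.

Finally, over every point of $X\setminus L$, the function $\eta$ is a nonconstant polynomial in $w$: its degree is $b$ if $f\neq0$, and $1$ if $f=0$ by \eqref{etamod}. A translation in $w$ thus brings every point of $(X\setminus L)\times\A^2$ into $\{\eta=c\}$. Hence $(X\setminus L)\times\A^2$ is contained in a single orbit, and $\ML(X\times\A^2)=\C$.
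\end{para}

\begin{rem}
The threefolds $X\setminus L$ and $X'$ are $\Ga$-torsors over the same algebraic space. It is obtained from $\A^2\setminus\{0\}$ by replacing the curve $f=0$ with its connected \'etale cover of degree $b$. The observation that such a space is shared by threefolds with different exponents was used by Dubouloz and Fasel \cite{DF} for the first kind. Here $X'$ is chosen so that the level sets of $\eta$ are quasi-homogeneous surfaces. This choice is not available when $\gcd(b,d)>1$, since $t^d$ then fails to separate the $b$ sheets of the cover.
\end{rem}

\subsection{A Danielewski trick for conic bundles}

For $d=b=2$ we need a version of the fiber product trick in which one of the two groups is a torus.

\begin{para}\label{conic}
Let $k$ be a field of characteristic zero, let $\kappa\in k^*$, and let $T$ be the norm one torus $\{u^2-\kappa v^2=1\}$. Let $G$ be a nonconstant polynomial on $M=\A^m_k$, let $g$ be a reduced equation of $\{G=0\}$, and let $h$ be a polynomial prime to $g$. Put $M^\circ=M\setminus\{g=h=0\}$ and
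\begin{align*}
N&=\{p^2-\kappa q^2=G,\ (p,q)\neq(0,0)\}\subset M\times\A^2_{p,q},\\
Z&=\{s^2=\kappa h^2+\eta g\}\subset M^\circ\times\A^2_{s,\eta}.
\end{align*}
The torus $T$ acts on $N$ by multiplication on $p+q\sqrt\kappa$, and $\Ga$ acts on $Z$ through the derivation $g\partial_s+2s\partial_\eta$. We set
\[
E=(N\times_MZ)\setminus\{g=sq+hp=0\}.
\]
Then \emph{$E$ is a $T$-torsor over $Z$ and a $\Ga$-torsor over $N\times_MM^\circ$.}

It suffices to check this over $\overline k$. There, $N$ is covered by the two open sets $N_\pm=\{p\pm q\sqrt\kappa\neq0\}$, which are trivial $T$-torsors over $M$. Likewise $Z$ is covered by $Z_\pm=Z\setminus\{g=s\pm h\sqrt\kappa=0\}$. These are trivial $\Ga$-torsors over $M^\circ$, with fiber coordinate
\[
\frac{s\mp h\sqrt\kappa}{g}=\frac{\eta}{s\pm h\sqrt\kappa}.
\]
Along $g=0$ we have $p=\pm q\sqrt\kappa\neq0$ on $N_\pm$ and $s=\pm h\sqrt\kappa\neq0$ on $Z_\pm$. So $sq+hp$ vanishes there exactly when the two signs differ. Consequently, the inverse images in $E$ of $N_\pm$ and of $Z_\pm$ are both equal to $N_\pm\times_MZ_\pm$, which proves the assertion.

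In the language of \cite{Du09}, $E$ is the fiber product of $N$ and $Z$ over a twisted form of the affine space $M$ with the hypersurface $g=0$ doubled.
\end{para}

\begin{para}\label{trivial}
Keep this notation, and let $V\to N$ be a dominant morphism from an \emph{affine} $k$-variety. On the closed subscheme $\{g=0\}$ of $V$, the function $q$ is invertible and $(p/q)^2=\kappa$. Extend $p/q$ from this subscheme to a regular function $\theta$ on $V$. Then $s=h\theta$ defines a section of the $\Ga$-torsor $V\times_NE\to V\setminus\{g=h=0\}$. It gives an isomorphism
\[
V\times_NE\simeq(V\setminus\{g=h=0\})\times\A^1,
\]
under which
\[
s=h\theta+gw,\qquad \eta=h^2\,\frac{\theta^2-\kappa}{g}+2h\theta w+gw^2 .
\]
The function $\eta$ is regular on the whole of $V\times\A^1$ and vanishes on $\{g=h=0\}$. Therefore \emph{the generic fiber of $\eta$ on $V\times_NE$ coincides with the generic fiber of $\eta$ on $V\times\A^1$}. In particular it is affine.
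\end{para}

\subsection{The case $d=b=2$}

We now have $X=\{x+yf^l+t^2=0\}$ with $f=x^2+z^a$ and $a=2j+1\geq3$. We shall construct a cylinder in $X\times\A^7$ which moves both $x$ and $z$.

\begin{para}\label{kappa}
Modulo $f$ we have $x\equiv-t^2$ and $z^a\equiv-t^4$. So $xz^{ja}\equiv\zeta^2t^{2a}$, where $\zeta\in\C$ is a square root of $(-1)^{j+1}$. Since $ja=j+2j^2$, the functions $p_0=\zeta t^az$ and $r_0=z^{j^2+1}$ satisfy
\[
p_0^2-xz^jr_0^2=z^2(\zeta^2t^{2a}-xz^{ja})=z^2ef
\]
for some $e\in A$. On $X\times\A^3$, with coordinates $w_1,w_2,w_3$ on the second factor, put
\begin{gather*}
p=fw_1+p_0w_3,\qquad r=fw_2+r_0w_3,\\
\kappa=f(w_1^2-xz^jw_2^2)+2w_3(p_0w_1-xz^jr_0w_2)+z^2ew_3^2 .
\end{gather*}
Then
\begin{equation}\label{Deq}
p^2-xz^jr^2=\kappa f .
\end{equation}
The function $\kappa$ belongs to the ideal $(f,zw_3)$. So at a point where $\kappa\neq0$ and $f=0$, we have $zr\neq0$. Let $D$ be the open subset of the hypersurface \eqref{Deq}, in the affine space with coordinates $x,z,p,r,\kappa$, defined by $\kappa\neq0$ and $(f,zr)\neq(0,0)$. It is smooth, because $f$ and $p$ have no common zero on it. We claim that the morphism
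\[
\rho=(x,z,p,r,\kappa):(X\times\A^3)\setminus\{\kappa=0\}\longrightarrow D
\]
is a $\Ga^2$-torsor.

The action is defined by the regular derivations
\[
\delta_1=f\partial_{w_3}-p_0\partial_{w_1}-r_0\partial_{w_2},\qquad
\delta_2=\delta-a\zeta t^{a-1}zf^{l-1}w_3\partial_{w_1}.
\]
Where $f\neq0$, they are equal to $f\partial_{w_3}$ and $f^l\partial_t$ in the coordinates $(x,z,p,r,t,w_3)$. So they are locally nilpotent, they commute, they kill $x,z,p,r,\kappa$, and the fibers of $\rho$ over $\{f\neq0\}$ are reduced free orbits.

Consider now a point of $D$ where $f=0$, so that $xzr\neq0$. On its fiber, $w_3=r/r_0\neq0$. As $a$ is odd, the two roots of $t^2=-x$ give the two square roots of $xz^jr^2$ as values of $p_0w_3$. Exactly one of them satisfies $p_0w_3=p$. The value of $\kappa$ then determines $w_1$, whose coefficient $2p_0w_3$ is nonzero. So the fiber is a reduced plane with coordinates $(w_2,y)$, on which $\delta_1=-r_0\partial_{w_2}$ and $\delta_2=-2t\partial_y$. The claim follows from \ref{torsor}.
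\end{para}

\begin{para}\label{firstconic}
We pass to the generic fiber of $\kappa$, over the field $k=\C(\kappa)$. The key observation is that \eqref{Deq} is a norm equation in a second way. Completing the square in $x$ turns it into
\[
p^2-\kappa q^2=\kappa z^{2j}(z-\gamma r^4),\qquad\text{where}\quad q=x+\frac{z^jr^2}{2\kappa},\quad\gamma=\frac1{4\kappa^2}.
\]
We apply \ref{conic} to $M=\A^2_{z,r}$, with
\[
G=\kappa z^{2j}(z-\gamma r^4),\qquad g=z(z-\gamma r^4),\qquad h=r^4,
\]
and we denote the resulting objects by $T_1,N_1,Z_1,E_1$. Note that $g$ does not depend on $a$.

The generic fiber $D_k$ and $N_1$ are open subsets of the same threefold. The complement of $D_k$ in it is the curve $\{x=z=p=0\}\cup\{f=r=p=0\}$. Thus $N_1\setminus D_k$ has codimension at least two in $N_1$.

Let $V_0$ be the open subset $\{(p,q)\neq(0,0)\}$ of the generic fiber of $\kappa:X\times\A^3\to\A^1$. To replace it by an affine variety, we add two variables $w_4,w_5$ and let $V$ be the affine open subset $\{pw_4+qw_5\neq0\}$ of the generic fiber of $\kappa:X\times\A^5\to\A^1$. The natural morphism $V\to N_1$ factors as
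\begin{equation}\label{tower}
V\longrightarrow V_0\times\Gm\longrightarrow V_0\longrightarrow D_k\cap N_1\hookrightarrow N_1 .
\end{equation}
The first arrow, whose last component is $pw_4+qw_5$, is a $\Ga$-torsor. The second is a trivial $\Gm$-torsor, and the third is a $\Ga^2$-torsor by \ref{kappa}. So all four arrows are of the types listed in \ref{lift}.
\end{para}

\begin{para}\label{secondconic}
The variety $Z_1$ is given by $s^2=\kappa r^8+\eta z(z-\gamma r^4)$ and $(z,r)\neq(0,0)$. Put $k'=k(\eta)$ and complete the square once more, this time in $z$. We find that the generic fiber of $\eta$ on $Z_1$ is the $k'$-surface
\[
N_2=\Bigl\{s^2-\eta q'^2=\Bigl(\kappa-\frac{\eta\gamma^2}{4}\Bigr)r^8,\ (s,q')\neq(0,0)\Bigr\},\qquad\text{where}\quad q'=z-\frac{\gamma r^4}{2}.
\]
We apply \ref{conic} again, over $k'$, with $\eta$ in place of $\kappa$, and with $M=\A^1_r$, $g=r$, $h=1$. This gives a $\Ga$-torsor $E_2\to N_2$, whose total space is also a torsor under a torus $T_2$ over the twisted Danielewski surface
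\[
Z_2=\{s'^2=\eta+\eta'r\}\subset\mathrm{Spec}\,k'[r,s',\eta'].
\]
The open subset $\{\eta'\neq0\}\simeq\mathrm{Spec}\,k'[\eta'^{\pm1}]\times\A^1_{s'}$ is a cylinder in $Z_2$. It moves $r=(s'^2-\eta)/\eta'$.
\end{para}

\begin{para}\label{move}
Let $W=E_1\times_{Z_1}E_2$. This is a $k'$-variety, and the maps $W\to E_2\to Z_2$ are torsors under $T_1$ and $T_2$ respectively. By \ref{lift}, the cylinder of $Z_2$ lifts to a cylinder $B_2\times\A^1$ in $E_2$, and then to a cylinder $B_1\times\A^1$ in $W$, with $T_i$ acting on the factor $B_i$. Both move $r$. We check that the second one moves $z$ and $x$.

The element $-1$ of $T_2$ preserves the field $k'(B_2)$. It fixes $r$ and changes the sign of $q'$, so it sends $z$ to $\gamma r^4-z$. If $z$ were in $k'(B_2)$, then $r^4$ would be too, which is false. So $z$ is moved.

Similarly, the element $-1$ of $T_1$ preserves $k'(B_1)$. It fixes $z$ and $r$ and changes the sign of $q$, so it sends $x$ to $-x-z^jr^2/\kappa$. Now $z$ and $r$ are nonconstant polynomials along the generic line of $B_1\times\A^1$, so $z^jr^2\notin k'(B_1)$. Hence $x\notin k'(B_1)$.
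\end{para}

\begin{para}\label{assemble}
Consider finally the fiber product $V\times_{N_1}W$. The morphism $W\to N_1$ is flat, so the base change of \eqref{tower} to $W$ still consists of arrows of the types listed in \ref{lift}. The cylinder of \ref{move} therefore lifts to a cylinder in $V\times_{N_1}W$ which moves $x$ and $z$.

On the other hand, $W$ is a $\Ga$-torsor over the generic fiber of $\eta$ on $E_1$. So $V\times_{N_1}W$ is a $\Ga$-torsor over the generic fiber of $\eta$ on $V\times_{N_1}E_1$. By \ref{trivial}, the latter is the generic fiber of $\eta$ on $V\times\A^1$. It is affine, so the torsor is trivial, and $V\times_{N_1}W$ is isomorphic over $V$ to the generic fiber of $\eta$ on $V\times\A^2$. By the definition of $V$, this is the generic fiber of $(\kappa,\eta)$ on an open subset of $X\times\A^7$. By \ref{cyl}, there is thus a locally nilpotent derivation $\partial$ of $\C[X\times\A^7]$ such that $\partial x\neq0$ and $\partial z\neq0$.
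\end{para}

\begin{para}
It remains to deduce that $R=\ML(X\times\A^7)$ is equal to $\C$. By \ref{setup}, $R\subset\C[x,z]$. The group $\Gm$ acts on $X$ with weights $(2a,\,2a-4al,\,4,\,a)$ on $(x,y,z,t)$. Since $R$ is stable under automorphisms, it is a graded subalgebra. It is also factorially closed, being an intersection of kernels of locally nilpotent derivations. So if $R\neq\C$, then $R$ contains an irreducible weighted homogeneous element of $\C[x,z]$, that is, one of $x$, $z$, or $x^2+cz^a$ with $c\in\C^*$.

The first two are not killed by $\partial$. If the third were, then a general orbit of $\partial$ would map nonconstantly to a curve $x^2+cz^a=c'$ with $c'\neq0$. This is impossible, because such a curve has genus $j\geq1$. Hence $R=\C$, and the Theorem is proved.
\end{para}

\begin{rem}
Paragraphs \ref{eta} and \ref{isotrivial} hold for all pairwise coprime $d,a,b$. However, when $\frac1d+\frac1a+\frac1b\leq1$, every morphism $\A^1\to S$ is constant by the Mason-Stothers theorem. A locally nilpotent derivation of $\C[X\times\A^n]$ which kills the function $\eta$ of \ref{eta} must then kill $x$ and $z$. So the construction of \ref{ico} cannot be extended to these triples, whatever the number of added variables.
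\end{rem}

\end{document}
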